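\documentclass[10pt,onecolumn,nofootinbib,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=red]{hyperref}
\newcommand{\La}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{On the Lagrangians with many Noether symmetries:\\ from the modified Emden-type equation to $n$ degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified Emden-type equation has a non-standard Lagrangian with five Noether point symmetries. We determine how large numbers of such symmetries arise for an arbitrary regular Lagrangian, standard or not, with $n\ge2$ degrees of freedom. Suppose that there are more than $n(n+1)/2+3$ of them, or more than $n(n+1)/2+2$ when the velocity Hessian is definite. Then the Lagrangian is locally equivalent to that of the Galilean free particle, to the arc length of a metric of constant curvature, or to one of a short list of rational Lagrangians with $n=2,4,5,6$. Both thresholds are sharp for every $n$ and every signature. The exceptional Lagrangians never describe linearizable systems. The two well-known Lagrangians of the modified Emden-type equation are the $n=1$ members of the two main families, and their Noether symmetries together generate all the Lie symmetries of the equation.
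\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The \textit{modified Emden-type equation}
\begin{equation}\label{emden}
\ddot x+3kx\dot x+k^2x^3=0\,,\qquad k\neq0\,,
\end{equation}
is a standard example of a nonlinear equation with eight Lie point symmetries \cite{ML}. It is the Euler--Lagrange equation of each of the functions \cite{CRS,MC}
\begin{equation}\label{twoL}
\La_1=\frac1{\dot x+kx^2}\,,\qquad \La_2=\sqrt{2\dot x+kx^2}\,,
\end{equation}
neither of which is a kinetic energy minus a potential. Mondal and Choudhuri \cite{MC} showed that $\La_1$ has five Noether point symmetries, located them among the Lie symmetries, and asked for the comparison with $\La_2$. Related computations appear in \cite{SCM,NT}. The count depends on the Lagrangian and not only on the equation. It is therefore natural to ask which large counts are possible at all, and which Lagrangians produce them.

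For one degree of freedom the possible counts are $0,1,2,3,5$ \cite{MKL}, and sharp bounds are also known for scalar Lagrangians of higher order \cite{GL94}. For $n$ degrees of freedom put
\begin{equation}
\Delta=\tfrac12n(n+1)\,.
\end{equation}
The quadratic Lagrangian of the free particle has $\Delta+n+3$ Noether symmetries \cite{GL88}. That no regular Lagrangian has more follows from the Cartan connection of Makhmali and Sagerschnig \cite{MS}, who relate Lagrangians modulo total derivatives to causal structures \cite{Mak} with a symmetry in dimension $n+2$. Less is known below the maximum. Kruglikov and The \cite{KT} bound the symmetries of curved parabolic geometries, but their sharp value for conformal structures of general signature in dimension $n+2$ is $\Delta+6$, which only leads to the estimate $\Delta+5$ for the associated Lagrangians. Matveev \cite{Mat} settled the corresponding question for Finsler metrics: for $n\ne1,3$, more than $\Delta+1$ symmetries force a metric of constant curvature plus a closed form. His metrics are convex and defined in all directions, which excludes (\ref{twoL}) and even $\frac12\dot x^2$.

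Our setting is local. A Lagrangian $\La(t,x,v)$, with $x\in\R^n$ and $v=\dot x$, is a smooth function near a point $z=(t_0,x_0,v_0)$. It is \textit{regular} if its Hessian $G$ in $v$ at $z$ is nondegenerate. A vector field $X=\xi(t,x)\partial_t+\eta^i(t,x)\partial_{x^i}$ is a Noether point symmetry if
\begin{equation}\label{noether}
\xi\La_t+\eta\cdot\La_x+(D\eta-vD\xi)\cdot\La_v+\La\,D\xi=Df\,,\qquad D=\partial_t+v\cdot\partial_x\,,
\end{equation}
holds near $z$ for some gauge function $f(t,x)$. We write $\nu=\nu(z)$ for the dimension of the space of germs of such fields. Two Lagrangians are \textit{equivalent} if the forms $\La\,dt$ are related by a point transformation, a nonzero constant factor and an exact differential. Equivalence preserves $\nu$.

In this work we classify, for $n\geq2$, all regular Lagrangians with $\nu>\nu_*$, where
\begin{equation}\label{threshold}
\nu_*=\begin{cases}\Delta+2&\text{if $G$ is definite,}\\ \Delta+3&\text{if $G$ is indefinite,}\end{cases}
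\end{equation}
and we show that these thresholds cannot be lowered. The answer is Table~\ref{models}. To our knowledge the sharp thresholds and the classification are new. The proof uses three ideas from earlier work. The action is adjoined as a coordinate, as in \cite{Eis,MS}. Two invariants obstruct the flatness of the resulting geometry, as in \cite{Mak}. A nonzero invariant confines the isotropy algebra to its stabilizer, as in \cite{KT}. We derive what we need of them directly from (\ref{noether}).

In Sect.~\ref{noethersec} we analyse the determining equations along one trajectory and obtain the thresholds. In Sect.~\ref{confsec} we classify the Lagrangians that exceed them. In Sect.~\ref{liesec} we treat linearizable systems and return to (\ref{emden}). Sect.~\ref{concl} contains some concluding remarks.

\section{Noether symmetry analysis}\label{noethersec}

We first recall why a symmetry is fixed by its derivatives up to order two at one point. A Noether symmetry is a Lie symmetry of the Euler--Lagrange equations \cite{Olver}. With $u=(1,v)$, and with $\partial^2$ the second differential in $(t,x)$, Lie's condition has the form
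\begin{equation}\label{lie}
\partial^2\eta(u,u)-v\,\partial^2\xi(u,u)=\Lambda\,,
\end{equation}
where $\Lambda$ is linear in $\xi,\eta$ and their first derivatives, with smooth coefficients. A symmetric bilinear map $\mathsf B$ such that $\mathsf B(u,u)$ is parallel to $u$ for an open set of vectors $u$ has the form
\begin{equation}\label{symbol}
\mathsf B(u,u')=\sigma(u)u'+\sigma(u')u\,.
\end{equation}
A symmetric trilinear map that has this form in its last two arguments is zero. Indeed, its symmetry gives $2\sigma(u',u)u=\sigma(u,u')u+\sigma(u,u)u'$, so $2\sigma(u',u)=\sigma(u,u')$ and $\sigma=0$. Hence, if we differentiate (\ref{lie}) once and use finitely many values of $v$, we can express all third derivatives of $X$ linearly through the lower ones.

It follows that, on a coordinate box, a symmetry whose 2-jet vanishes at one point vanishes identically. In particular $\nu$ is finite and
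\begin{equation}\label{semi}
\nu(z')\ge\nu(z)\quad\text{for all $z'$ in a small box about $z$}\,.
\end{equation}

Next we simplify $\La$ along the trajectory through $z$. Shift the variables so that $t_0=0$ and this trajectory is $x=0$. By the Euler--Lagrange equations, the terms of order $0$ and $1$ in $(x,v)$ form a total derivative, which we drop. Let $\frac12v^Tg(t)v+x^TM(t)v$ be the quadratic terms that contain $v$. Substitute $x\to P(t)x$, where
\begin{equation}
\dot P=BP\,,\qquad P(0)=1\,,\qquad 2gB=M-M^T-\dot g\,.
\end{equation}
The new matrix $P^TgP$ is constant and equal to $G$. The new mixed matrix $P^T(B^Tg+M)P=\frac12P^T(M+M^T-\dot g)P$ is symmetric, so a total derivative removes the mixed term. We arrive at
\begin{equation}\label{normal}
\La=\tfrac12G(v,v)-\tfrac12r(t,x)+O\big(|(x,v)|^3\big)\,,\qquad r(t,x)=G(R(t)x,x)\,,
\end{equation}
where $R(t)$ is symmetric with respect to $G$.

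Let $c(t,v)$ be the cubic Taylor term of $\La(t,0,v)$. Since $P(0)=1$, the polynomial $c(0,\cdot)$ is also the cubic Taylor term in $v$ of the original Lagrangian at $z$. We denote by $c_0$ and $r_0$ the $G$-harmonic (trace-free) parts of $c$ and $r$. Thus $r=r_0+\rho(t)G(x,x)$, and $c-c_0$ is divisible by $G(v,v)$.

Let $\mathfrak n_0$ be the space of Noether symmetries with $\xi=0$ and $\eta=\eta_t=0$ at the origin. These are $2n+1$ linear conditions, so
\begin{equation}\label{count}
\nu\le 2n+1+\dim\mathfrak n_0\,.
\end{equation}
The terms of order one in (\ref{noether}) show that $y=\eta(t,0)$ satisfies $\ddot y+Ry=0$. For $X\in\mathfrak n_0$ this gives $\eta(t,0)\equiv0$, and we may write
\begin{equation}
\xi=a(t)+b(t)\cdot x+O(|x|^2)\,,\qquad \eta=E(t)x+O(|x|^2)\,,\qquad a(0)=0\,.
\end{equation}
If $\frac12f_2(t)(x,x)$ is the quadratic part of $f$, the terms of order two in (\ref{noether}) are
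\begin{equation}
-\tfrac12a\dot r-G(Rx,Ex)+G(\dot Ex+Ev-\dot av,v)+\tfrac12\dot a\big(G(v,v)-r\big)=\tfrac12\dot f_2(x,x)+f_2(x,v)\,.
\end{equation}
The terms quadratic in $v$ give $E=\frac12\dot a+S$ with $S\in\so(G)$. Since $f_2$ is symmetric, the mixed terms give $\dot S=0$ and $f_2=\frac12\ddot a\,G$.

Two determining equations remain to be read off. One comes from the terms quadratic in $x$. The other comes from the terms cubic in $v$ of (\ref{noether}) at $x=0$, where $\eta=0$, $D\eta=Ev$, $D\xi=\dot a+b\cdot v$, and $Df$ is affine in $v$. With $(S\cdot H)(v)=dH(v)[Sv]$ for a polynomial $H$, they are
\begin{subequations}\label{det}
\begin{align}
a\dot r+2\dot a\,r+S\cdot r&=-\tfrac12\dddot a\,G(x,x)\,,\label{detr}\\
a\dot c-\tfrac12\dot a\,c+S\cdot c&=\tfrac12(b\cdot v)\,G(v,v)\,.\label{detc}
\end{align}
\end{subequations}

We claim that $X\in\mathfrak n_0$ is determined by $\dot a(0)$, $\ddot a(0)$ and $S$. Suppose that they vanish. The trace of (\ref{detr}) is $\dddot a+4\rho\dot a+2\dot\rho a=0$, so $a\equiv0$. Then $E\equiv0$, and (\ref{detc}) gives $b\equiv0$. Thus $X$ and its first derivatives vanish along the line $x=0$. By (\ref{lie}), the second differential of $X$ at the origin has the form (\ref{symbol}). It also satisfies $\mathsf B(\partial_t,\cdot)=0$, which forces $\sigma=0$. So the 2-jet of $X$ vanishes and $X=0$. With (\ref{count}) we recover the known bound $\nu\le\Delta+n+3$.

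Now let $n\ge2$. The harmonic parts of (\ref{det}) both have the form
\begin{equation}\label{harm}
a\dot H+\chi\dot aH+S\cdot H=0\,,\qquad (H,\chi)=(r_0,2)\ \text{ or }\ (c_0,-\tfrac12)\,.
\end{equation}
Suppose that $H_0=H(0,\cdot)\ne0$ in one of the two cases. At $t=0$, Eq.~(\ref{harm}) says that $S\cdot H_0=-\chi\dot a(0)H_0$. If $S=0$, then $\dot a(0)=0$, and the derivative of (\ref{harm}) at $t=0$ gives $\ddot a(0)=0$. Therefore $X\mapsto S$ embeds $\mathfrak n_0$ in
\begin{equation}
\mathfrak h=\{S\in\so(G):\ S\cdot H_0\in\R H_0\}\,.
\end{equation}

For $n=2$ we have $\dim\mathfrak h\le1$. For $n\ge3$ the complex harmonic polynomials of a given positive degree form an irreducible module of $SO(n,\mathbb C)$. Its projective space has a unique closed orbit, that of the highest weight line \cite{FH}. This orbit consists of the powers of null linear forms and has dimension $n-2$. It lies in the closure of every orbit, so the orbit of the line through $H_0$ has dimension at least $n-2$. In both cases
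\begin{equation}\label{hindef}
\dim\mathfrak h\le\tfrac12(n-1)(n-2)+1\,.
\end{equation}

If $G$ is definite we can gain one dimension. The operator $S$ is then skew on polynomials, so $S\cdot H_0=0$. The function $H_0$ is not constant on the unit sphere. Choose a unit vector $e$ at which its spherical gradient $e_1$ is nonzero. For $S\in\mathfrak h$ the vector $Se$ is orthogonal to $e$ and $e_1$, and $Se=0$ implies $Se_1=0$. Hence
\begin{equation}\label{hdef}
\dim\mathfrak h\le(n-2)+\dim\so(n-2)=\tfrac12(n-1)(n-2)\,.
\end{equation}
Inserting (\ref{hindef}) and (\ref{hdef}) in (\ref{count}), we obtain the following.

\medskip
\noindent\textbf{Proposition.} \textit{Let $n\ge2$. If $c_0(0,\cdot)\ne0$ or $r_0(0,\cdot)\ne0$, then $\nu\le\nu_*$.}
\medskip

This estimate is attained by Lagrangians of the free system $\ddot x=0$. Write $\partial_i=\partial_{x_i}$. For any indefinite signature take
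\begin{equation}\label{ex1}
\La=v_1v_2+\tfrac13v_1^3+\tfrac12\sum_{j\ge3}\epsilon_jv_j^2\,,\qquad\epsilon_j=\pm1\,.
\end{equation}
Substitution in (\ref{noether}) shows that it admits the $n+1$ translations, the $n$ fields $t\partial_1-x_1\partial_2,\ t\partial_2,\dots,t\partial_n$, and
\begin{equation}
x_1\partial_j-\epsilon_jx_j\partial_2\,,\qquad \epsilon_jx_j\partial_l-\epsilon_lx_l\partial_j\quad(j,l\ge3)\,,\qquad 6t\partial_t+4x_1\partial_1+2x_2\partial_2+3\sum_{j\ge3}x_j\partial_j\,.
\end{equation}
These span a space of dimension $\Delta+3$. For the definite signature take
\begin{equation}\label{ex2}
\La=e^{v_1}+\tfrac12\sum_{j\ge2}v_j^2\,.
\end{equation}
It admits the $n+1$ translations, the $n-1$ fields $t\partial_j$ with $j\geq2$, the rotations of $(x_2,\dots,x_n)$, and $t\partial_t+(x_1-t)\partial_1+\frac12\sum_{j\ge2}x_j\partial_j$. These span a space of dimension $\Delta+2$. In both examples $c$ is a nonzero multiple of $v_1^3$, which is not divisible by $G(v,v)$. So $c_0\ne0$, and $\nu=\nu_*$ by the Proposition.

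\section{Conformal symmetry analysis}\label{confsec}

Throughout this section $n\ge2$ and $\nu(z)>\nu_*$, and $(p,q)$ is the signature of $G$. By (\ref{semi}) and the Proposition, the polynomials $c_0(0,\cdot)$ and $r_0(0,\cdot)$ attached to every point of a box about $z$ vanish. We show first that this makes $\La$ the reduction of a conformally flat metric.

The vanishing of $c_0$ forces the graph of $\La$ over each velocity space to be a quadric. This is the Maschke--Pick--Berwald theorem \cite{NS}. We include a proof because we need smooth dependence on $(t,x)$. Let subscripts denote derivatives in $v$, and put $g_{ij}=\La_{ij}$. The hypothesis says that $\La_{ijl}=g_{ij}\theta_l+g_{jl}\theta_i+g_{li}\theta_j$ for some $\theta$. Contraction with $g^{ij}$ gives $\theta_l=-w_l/w$, where $w=|\det g|^{-1/(n+2)}$. Thus
\begin{equation}\label{cubic}
w\La_{ijl}+w_lg_{ij}+w_ig_{jl}+w_jg_{li}=0\,.
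\end{equation}
Differentiating in $v^m$ and antisymmetrizing in $l,m$, we find
\begin{equation}
w_{im}g_{jl}+w_{jm}g_{il}=w_{il}g_{jm}+w_{jl}g_{im}\,.
\end{equation}
Contraction with $g^{jl}$ gives $w_{im}=\mu g_{im}$ for a function $\mu$. The symmetry of $w_{ijl}$ then gives $\mu_lg_{ij}=\mu_jg_{il}$, so $\mu_l=0$ because $n\ge2$. Hence $w=\mu\La+\varphi$, with $\mu=\mu(t,x)$ and $\varphi$ affine in $v$.

The function $Q=w\La-\frac12\mu\La^2=\frac12\mu\La^2+\varphi\La$ has the Hessian
\begin{equation}
Q_{ij}=wg_{ij}+w_i\La_j+w_j\La_i-\mu\La_i\La_j\,,
\end{equation}
which is independent of $v$ by (\ref{cubic}). So $Q$ is a polynomial of degree at most two in $v$. We adjoin a coordinate $s$ and define the smooth quadratic form
\begin{equation}\label{lift}
\hat g=Q(dx/dt)\,dt^2-\varphi(dx/dt)\,dt\,ds-\tfrac12\mu\,ds^2\,,\qquad K=\partial_s\,.
\end{equation}
The vectors $\ell=(1,v,\La)$ are null for $\hat g$, and $\hat g(\ell,K)=-w/2\neq0$.

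Equivalences of Lagrangians correspond exactly to the changes of the coordinates $(t,x,s)$ that preserve $K$ up to a constant factor. We may therefore use the coordinates of (\ref{normal}). Multiply $\hat g$ by a function of $t$ so that $\hat g_{ts}=-1$ along $x=0$. Expanding $\hat g(\ell,\ell)=0$ to second order in $v$ gives
\begin{equation}\label{along}
\hat g_{tt}=\hat g_{ti}=0\,,\qquad\hat g_{ij}=G_{ij}\qquad\text{along }x=0\,.
\end{equation}
Thus $\hat g$ is a metric of signature $(p+1,q+1)$.

Equation (\ref{noether}) says that the prolongation of $X+f\partial_s$ is tangent to the hypersurface $ds/dt=\La$. An open piece of the null cone determines $\hat g$ up to a factor, so this means that $X+f\partial_s$ is a conformal Killing field. The fields of this form are exactly the conformal Killing fields that commute with $K$. If $\mathfrak z(K)$ denotes their algebra, then
\begin{equation}\label{central}
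\text{Noether algebra of }\La\ \cong\ \mathfrak z(K)/\R K\,.
\end{equation}

We now use the vanishing of $r_0$. Each trajectory of $\La$, lifted by $\dot s=\La$, is a null geodesic of $\hat g$. To see this, let $\mathcal G=\hat g(\ell,\ell)$ be regarded as a function of $(t,x)$ and the velocities $(\dot t,\dot x,\dot s)$. Differentiating the identity $\mathcal G(t,x;1,v,\La)=0$ gives $\mathcal G_{\dot x}=-\mathcal G_{\dot s}\La_v$ and $\mathcal G_x=-\mathcal G_{\dot s}\La_x$. In a parameter $\tau$ with $d\tau\propto\mathcal G_{\dot s}\,dt$, the geodesic equation for $s$ holds automatically and those for $x$ are the Euler--Lagrange equations. The equation for $t$ follows from the others because $\mathcal G=0$. With the normalization (\ref{along}), $t$ is an affine parameter on the geodesic $x=s=0$, whose tangent is $\ell=\partial_t$.

Every solution $y$ of $\ddot y+Ry=0$ is the variation of a family of trajectories. Since $\La$ has no linear terms, their lifts can be chosen with zero variation of $s$. So $y^i\partial_i$, modulo $\ell$, is a Jacobi field of $\hat g$ in the bundle $\ell^\perp/\ell$. In the frame $\partial_i$ of this bundle write $\nabla_\ell=d/dt+C(t)$, and let $\mathcal Ry=\mathrm{Riem}(y,\ell)\ell$. The Jacobi equation is
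\begin{equation}
\ddot y+2C\dot y+(\dot C+C^2+\mathcal R)y=0\,.
\end{equation}
It holds for all solutions of $\ddot y+Ry=0$, so $C=0$ and $\mathcal R=R$. The trace-free part of $\mathcal R$ on $\ell^\perp/\ell$ is given by the Weyl tensor $W$. Since $r_0(0,\cdot)=0$ at every point of the box,
\begin{equation}\label{weyl}
W(y,\ell,\ell,y')=0\qquad\text{for all }y,y'\perp\ell\,,
\end{equation}
whenever $\ell$ lies in a certain open piece of the null cone.

Condition (\ref{weyl}) is polynomial in $\ell$, so it holds on the whole complex null cone. The complex Weyl tensors with this property form a submodule under $O(n+2,\mathbb C)$. The submodule is proper, since it does not contain $(\alpha_1\wedge\alpha_2)\otimes(\alpha_1\wedge\alpha_2)$ when $\alpha_1,\alpha_2$ span a totally null plane. The module of Weyl tensors is irreducible for $n+2\ge4$, so $W=0$.

By the theorems of Weyl--Schouten and Liouville \cite{CS}, $\hat g$ is locally conformal to the quadric of null lines in $V=\R^{p+2,q+2}$, and its conformal Killing germs form $\so(V)$. Put $N=n+4\ge6$, and let $d$ be the dimension of the adjoint orbit of $K\in\so(V)$. By (\ref{central}),
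\begin{equation}\label{nud}
\nu=\tfrac12N(N-1)-1-d\,.
\end{equation}
Our hypothesis implies $\nu\ge\Delta+3$, which is the inequality
\begin{equation}\label{small}
d\le3N-10\,.
\end{equation}

We find the $K\neq0$ that satisfy (\ref{small}) by working over $\mathbb C$ and using the following standard facts \cite{CM}. A noncentral orbit has dimension at least $2j-2$ in $\mathfrak{gl}(j)$, and at least $2j-6$ in $\so(j)$ for $j\ge4$. The Jordan types of nilpotent elements of $\so(N)$ are the partitions of $N$ whose even parts have even multiplicity. For such a partition, with transpose $(d_i)$ and with $o$ odd parts,
\begin{equation}
d=\tfrac12\Big(N^2-N-\sum_id_i^2+o\Big)\,,
\end{equation}
and $d$ increases with the dominance order.

Suppose first that $K$ has an eigenvalue $\kappa\ne0$ of algebraic multiplicity $j$. Then $K$ and its centralizer lie in $\mathfrak{gl}(j)\oplus\so(N-2j)$, and
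\begin{equation}
d=j(2N-3j-1)+d'+d''\,,
\end{equation}
where $d'$ and $d''$ are the orbit dimensions of the two components of $K$. The first term is concave in $j$. At $j=2$, $(N-1)/2$ and $N/2-1$ it equals $4N-14$, $(N^2-1)/4$ and $(N^2+2N-8)/4$, and all three exceed $3N-10$. So only two cases remain.
\begin{itemize}
\item $j=1$. A nonzero second component would give $d\ge(2N-4)+(2N-10)=4N-14$. Hence $K$ has rank two and $d=2N-4$.
\item $j=N/2$. A nonscalar first component would give $d\ge(N^2+2N-8)/4$. Hence $K^2=\kappa^2$ and $d=N(N-2)/4$. Then (\ref{small}) reads $(N-4)(N-10)\le0$, so $N=6,8,10$.
\end{itemize}
Suppose next that $K$ is nilpotent, of rank $m$, which is even.
\begin{itemize}
\item $K^2=0$. Then $2m\le N$ and $d=m(N-m-1)$. The rank $m=2$ is always allowed. The rank $m=4$ is allowed exactly for $N=8,9,10$. For $m\ge6$ we have $N\geq 12$ and $d\ge6(N-7)>3N-10$.
\item $K^2\ne0$ and $m=2$. The Jordan type is $(3,1^{N-3})$ and $d=2N-4$.
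\item $K^2\ne0$ and $m\ge4$. For $N=6$ the type is $(3,3)$ or $(5,1)$, so $d\ge10$. For $N\ge7$ the type dominates $(3,2,2,1^{N-7})$, so $d\ge4N-16$. Both contradict (\ref{small}).
\end{itemize}
After a real rescaling of $K$, we conclude that either $K^2=\lambda$ with $\lambda\in\{0,\pm1\}$, or $K$ has rank two with $K^2\ne0$. It remains to compute the Lagrangians.

Let $K^2=\lambda$. The point $z$ determines a null line $\R e\subset V$ and a null direction at it, represented by a null vector $e'\perp e$. Since $\hat g(\ell,K)\ne0$, we can normalize $\ip{Ke}{e'}=1$. Then $\ip e{Ke'}=-1$, and all other products among $e,e',Ke,Ke'$ vanish. These four vectors span a nondegenerate $K$-invariant subspace of signature $(2,2)$. On its orthogonal complement $\R^n$, denote the metric again by $G$ and the restriction of $K$ by $A$. The operator $A$ is skew and $A^2=\lambda$. For $\lambda=0$ we have $\operatorname{rank}A=\operatorname{rank}K-2$. The null vectors
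\begin{equation}
e^{sK}\Phi\,,\qquad\Phi=e+x+\tfrac12G(x,x)\,Ke'+t\,e'\,,\qquad x\in\R^n\,,
\end{equation}
give local coordinates on the quadric in which $K=\partial_s$. Since $\ip{K\Phi}{K\Phi}=-\lambda\ip\Phi\Phi=0$, the induced metric is
\begin{equation}
\ip{d\Phi}{d\Phi}+2\,ds\,\ip{d\Phi}{K\Phi}=G(dx,dx)+2\,ds\,\big(dt+G(Ax,dx)\big)\,.
\end{equation}
Solving the null condition for $ds/dt$ shows that $\La$ near $z$ is equivalent to
\begin{equation}\label{LA}
\La_A=\frac{G(v,v)}{2\big(1+G(Ax,v)\big)}
\end{equation}
near $t=0$, $x=v=0$. Conversely, every skew $A$ with $A^2=\lambda$ arises in this way, and (\ref{nud}) gives the number of symmetries of $\La_A$.

Finally let $K$ have rank two with $K^2\ne0$. Then (\ref{nud}) gives $\nu=\frac12(n+1)(n+2)$. The quadratic form $\ip{K\Phi}{K\Phi}$ on $V$ is nonzero and has rank at most two, so it cannot vanish on an open piece of the null cone. Hence $\hat g(K,K)\ne0$ on a dense open set. There we write
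\begin{equation}
\hat g/\hat g(K,K)=(ds-\alpha)^2-h\,,\qquad \La\,dt=\alpha\pm\sqrt h\,,
\end{equation}
where $\alpha$ is a one-form and $h$ is a metric on the $(t,x)$-space. The algebra $\mathfrak z(K)$ preserves $\hat g/\hat g(K,K)$ and $K$. Thus every Noether symmetry preserves $h$ and $d\alpha$. So $h$ has the maximal number of Killing fields in dimension $n+1$ and has constant curvature. The two-form $d\alpha$ is invariant under all infinitesimal rotations about each point, and it vanishes because $n+1\ge3$. Hence $\La\,dt$ is equivalent to $\sqrt h$.

Conversely, for $\La\,dt=\sqrt h$ and any $n\ge1$, Eq.~(\ref{noether}) reads
\begin{equation}\label{killing}
(\pounds_Xh)(u,u)=2\sqrt{h(u,u)}\;df(u)\,.
\end{equation}
A nondegenerate quadratic form in two or more variables is not the square of a rational function, so both sides vanish. The Noether symmetries are therefore exactly the Killing fields of $h$. This completes the proof of our main result.

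\begin{table}[ht]
\caption{The regular Lagrangians with more than $\nu_*$ Noether point symmetries. Here $\La_A$ is given by (\ref{LA}) and $A$ is skew with respect to $G$. Type II with $n=2$ and type III with $n=6$ have $\nu=\Delta+3$, so they exceed $\nu_*$ only for definite $G$. Type IV requires $p,q\ge2$; for $n=6$ it has $\nu=24=\nu_*$ and is omitted.}\label{models}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|c|c|}
\hline
Type&Lagrangian&$n$&$\nu$\\ \hline
I&$\frac12G(v,v)$&all&$\Delta+n+3$\\ \hline
II&$\La\,dt=\sqrt h$, $h$ of constant curvature&all&$\Delta+n+1$\\ \hline
III&$\La_A$ with $A^2=\pm1$&$2,\ 4,\ 6$&$8,\ 15,\ 24$\\ \hline
IV&$\La_A$ with $A^2=0$, $\operatorname{rank}A=2$&$4,\ 5$&$15,\ 19$\\ \hline
\end{tabular}
\end{table}

\medskip
\noindent\textbf{Theorem.} \textit{Let $\La$ be a smooth regular Lagrangian with $n\ge2$ degrees of freedom, and let $\nu(z)>\nu_*$. Then $\La$ is equivalent to a model in Table~\ref{models}, and $\nu(z)$ has the value listed there. For types I, III and IV the equivalence holds near $z$. For type II it holds near every point of a dense open subset of a neighbourhood of $z$. Every model has the listed value of $\nu$. For every $n\geq2$ and every signature, there is a Lagrangian with $\nu=\nu_*$ that is not locally equivalent to any of these models.}
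\medskip

The last statement refers to (\ref{ex1}) and (\ref{ex2}). Their graphs over the velocity space are not quadrics, whereas those of the models are, and equivalences act projectively on these graphs.

The Theorem fixes the top of the list of possible counts for all $n\geq2$.
\begin{itemize}
\item The values $\nu\ge\Delta+3$ that occur are exactly $\Delta+3$, $\Delta+n+1$ and $\Delta+n+3$, together with $19$ when $n=5$.
\item For definite $G$, the values $\nu\ge\Delta+2$ that occur are exactly $\Delta+2$, $\Delta+n+1$ and $\Delta+n+3$, together with $24$ when $n=6$.
\item For $n\ge3$ the maximum $\Delta+n+3$ characterizes the Galilean free particle. For $n=2$ it is shared with type III.
\end{itemize}
The Lagrangians of type III are known: they are the Kropina metrics whose geodesics are the chains of flat CR and Lagrangian contact structures \cite{CMMM,MFMZ}. The symmetries of these curves are discussed in \cite{CZ}.

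\section{Lie symmetry analysis}\label{liesec}

We now consider systems that are point equivalent to $\ddot x=0$, as (\ref{emden}) is. Their Lie symmetry algebra is $\mathfrak{sl}(n+2,\R)$. Their trajectories are the unparametrized geodesics of a connection on the $(t,x)$-space. In any coordinates, $\ddot x$ is therefore a cubic polynomial in $v$ whose cubic part is parallel to $v$. On the other hand, the Euler--Lagrange equations of (\ref{LA}) at $x=0$ are
\begin{equation}
\ddot x=G(v,v)\,Av\,.
\end{equation}
The right side is parallel to $v$ for all $v$ only if $A$ is scalar, and a skew scalar operator is zero. So types III and IV are not linearizable. Types I and II are linearizable, the latter by Beltrami's theorem. Together with (\ref{ex1}) and (\ref{ex2}), this gives the following.

\medskip
\noindent\textbf{Corollary.} \textit{Among all regular Lagrangians of a linearizable system with $n\ge2$, those with $\nu>\nu_*$ are of type I or II. The values $\Delta+n+3$, $\Delta+n+1$ and $\nu_*$ all occur, in every signature.}
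\medskip

The Lagrangians (\ref{twoL}) are the $n=1$ members of these two families. For $x\ne0$ put
\begin{equation}\label{TY}
\zeta=\frac1{kx}\,,\qquad T=t-\zeta\,,\qquad Y=\tfrac12t^2-tT\,.
\end{equation}
Then $dx+kx^2dt=kx^2dT$ and $\zeta\,dt=dY+t\,dT$, so that
\begin{equation}\label{L1}
\La_1\,dt=k\,\frac{dY^2}{dT}+k\,d\big(\tfrac23t^3-t^2T\big)\,,\qquad \La_2\,dt=\sqrt{\frac{dT^2-d\zeta^2}{k\zeta^2}}\,.
\end{equation}
Thus $\La_1$ is of type I, which explains the five symmetries found in \cite{MC}, and $\La_2$ is of type II. The same variables extend both to any $n$. For $y\in\R^{n-1}$ the Lagrangians
\begin{equation}
\frac{1+x^2|\dot y|^2}{\dot x+kx^2}\qquad\text{and}\qquad\sqrt{2\dot x+kx^2+x^2|\dot y|^2}
\end{equation}
add the terms $|dy|^2/(k\,dT)$ and, under the root, $|dy|^2/(k\zeta)^2$ to (\ref{L1}). They are of types I and II, with $\Delta+n+3$ and $\Delta+n+1$ Noether symmetries.

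The comparison asked for in \cite{MC} is now an elementary calculation. By (\ref{killing}), the Noether symmetries of $\La_2$ are the Killing fields of $2\,dt\,dx+kx^2dt^2$. The determining equations are
\begin{equation}
\xi_x=0\,,\qquad\xi_t+\eta_x=0\,,\qquad\eta_t+kx\eta+kx^2\xi_t=0\,.
\end{equation}
They give $\eta=-\dot\xi x+\ddot\xi/k$ and $\dddot\xi=0$. So there are exactly three generators,
\begin{equation}
X'_1=\partial_t\,,\qquad X'_2=t\partial_t-x\partial_x\,,\qquad X'_3=kt^2\partial_t+2(1-ktx)\partial_x\,.
\end{equation}
They span $\mathfrak{sl}(2,\R)$, with $[X'_1,X'_2]=X'_1$, $[X'_1,X'_3]=2kX'_2$ and $[X'_2,X'_3]=X'_3$. The gauge functions vanish, and the first integrals $I=\xi\La_2+(\eta-\dot x\xi)\,\partial\La_2/\partial\dot x$ are
\begin{equation}
I_1=\frac{\dot x+kx^2}{\La_2}\,,\qquad I_2=tI_1-\frac x{\La_2}\,,\qquad I_3=kt^2I_1+\frac{2(1-ktx)}{\La_2}\,.
\end{equation}
They satisfy $I_1I_3-kI_2^2=1$. Eliminating $\La_2$ returns the known solution
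\begin{equation}
x(t)=\frac{2(I_1t-I_2)}{kI_1t^2-2kI_2t+I_3}\,.
\end{equation}

The eight Lie symmetries $X_{L1},\dots,X_{L8}$ of (\ref{emden}) listed in \cite{MC} have the $t$-components
\begin{equation}
t\,,\quad1\,,\quad kt^2x\,,\quad x\,,\quad tx\,,\quad2t^2-kt^3x\,,\quad3kt^2-k^2t^3x\,,\quad k^2t^4x-2kt^3\,.
\end{equation}
These are linearly independent, so a Lie symmetry is identified by its $t$-component. We find $X'_1=X_{L2}$, $X'_2=X_{L1}$ and $X'_3=X_{L7}-kX_{L6}$. The Noether algebra of $\La_1$ is spanned by $X_{L2}$, $X_{L4}$, $X_{L5}$, $2X_{L1}-3X_{L3}$ and $X_{L7}-2kX_{L6}$ \cite{MC}. Hence the two Noether algebras share only the time translation, and their sum is the span of $X_{L1},\dots,X_{L7}$. The remaining generator is $X_{L8}=[X'_3,X_{L6}]$. The two algebras therefore generate all of $\mathfrak{sl}(3,\R)$.

\section{Concluding remarks}\label{concl}

We have classified the regular Lagrangians with $n\ge2$ degrees of freedom and more than $\nu_*$ Noether point symmetries, with no assumption on their dependence on the velocities. Apart from the exceptions with $n=2,4,5,6$, they describe a Galilean free particle or a free particle in a space-time of constant curvature. The two Lagrangians (\ref{twoL}) of the modified Emden-type equation realize the same two possibilities for $n=1$. The absence of four symmetries for $n=1$ \cite{MKL} extends to the absence of $\Delta+n+2$ symmetries for every $n$. For $n\ge7$ there is also a second gap, between $\nu_*$ and $\Delta+n+1$, whose length grows linearly with $n$.

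The results are local and concern point symmetries of first-order Lagrangians. We have not classified the Lagrangians with exactly $\nu_*$ symmetries. By (\ref{ex1}) and (\ref{ex2}), they include Lagrangians whose graphs are not quadrics, so their classification will need more than conformal geometry.

\end{document}
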